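\documentclass[aps,prb,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathop{\mathrm{Li}}\nolimits}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\gA}{\mathsf{A}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gD}{\mathsf{D}}

\begin{document}

\title{Four-Loop Renormalization Group Calculation of the Drive Exponent
for Driven-Dissipative Bose-Einstein Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At the condensation transition of a driven, lossy Bose gas, coherent dynamics
fades out at long distances with a universal power, which is fixed by the drive
exponent $\eta_c$. T\"auber and Diehl computed this exponent to order
$\epsilon^2$ in $d=4-\epsilon$ dimensions. We compute it through order
$\epsilon^4$, for any number $N$ of complex components. The three-loop
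coefficient is found in closed form, and the four-loop coefficient is reduced to
explicit convergent integrals, which we evaluate. The calculation rests on an
identity valid to all orders: the dynamic response is the sum of the static
Feynman graphs, each weighted according to the length of a directed shortest
path between its external vertices. As a check, the same integrals reproduce the
known four-loop dynamic exponent of Model A.
\end{abstract}

\maketitle

\section{Introduction}

Exciton-polariton condensates and other pumped, lossy Bose systems reach
stationary states that violate detailed balance. Near the condensation threshold
they obey a noisy Gross-Pitaevskii equation with complex coefficients. The same
equation governs coupled noisy oscillators at a Hopf bifurcation \cite{risler}.
Its critical point is controlled by the fixed point of relaxational Model A.
However, the ratio $r_K$ of coherent to dissipative propagation vanishes only as
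a very small power $|\bq|^{\eta-\eta_c}$ of the wavevector. The drive exponent
$\eta_c$ therefore governs the slowest correction to scaling, and it determines
how the position of the response peak scales relative to its width.

Universal decoherence in the driven gas was identified with the functional
renormalization group (RG) by Sieberer et al.\ \cite{sieberer}. T\"auber and
Diehl \cite{td} then obtained the two-loop value
$\eta_c=(1-4\ln\frac43)\,\eta$. Earlier two-loop work treated Model A with a
complex kinetic coefficient \cite{dbz} and the oscillator problem \cite{risler}.
Multi-component models were studied later \cite{daviet,sezik}, and
Ref.~\onlinecite{sezik} finds the same two-loop ratio for every $N$. The highest
order that we know of is the three-loop RG study of a closely related
one-component Bose gas model by Honkonen et al.\ \cite{honkonen}. We have not
compared with its numbers, and we claim no priority for the numerical value of
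the three-loop term at $N=1$.

For Model A itself, the dynamic exponent $z$ is known to three \cite{av}, four
\cite{aikv,adek}, and five \cite{five} loops. These results do not determine
$\eta_c$, which requires the derivative of every graph with respect to the
kinetic coefficient of each separate line. We compute those derivatives through
four loops. To our knowledge, the resulting $\epsilon^4$ term is new for every
$N$.

Section~\ref{sec:key} states the results. Section~\ref{sec:model} defines the
model and proves the shortest-path representation. Section~\ref{sec:ren}
contains the loop calculation and its checks, and Sec.~\ref{sec:concl}
concludes. The Appendix supplies the group factors and integrals.

\section{Key Results and Physical Picture}
\label{sec:key}

\emph{Drive exponent to four loops.} --
Let $L=\ln\frac43$. For the $U(N)$-symmetric model we find
\begin{equation}\label{eq:main}
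\frac{\eta_c}{\eta}=1-4L-\frac{e_1}{N+4}\,\epsilon
-\left[\frac{e_2}{(N+4)^2}+\frac{3(3N+7)\,e_1}{2(N+4)^3}\right]\epsilon^2
+O(\epsilon^3),
\end{equation}
where
\begin{align}
e_1&=(12N+29)L^2-(5N+8)L-2(N+5)\Li_2(-\tfrac13)-\tfrac{\pi^2}{3},\label{eq:e1}\\
e_2&\approx-0.05465\,N^2+1.826\,N+4.178 .\label{eq:e2}
\end{align}
Equations~\eqref{eq:Om2} and \eqref{eq:e12} give $e_2$ exactly in terms of
convergent integrals. For the Bose gas, $N=1$, the result is
\begin{align}
\eta_c/\eta&=-0.150728-0.014372\,\epsilon-0.2466(3)\,\epsilon^2+O(\epsilon^3),
\label{eq:N1}\\
\eta_c&=-0.0030146\,\epsilon^2-0.0031513\,\epsilon^3-0.004015(6)\,\epsilon^4
+O(\epsilon^5).\label{eq:N1b}
\end{align}
All decimals were obtained by hand, from series and low-order Gauss quadrature.
The uncertainties are estimates of the quadrature error, not rigorous bounds.

\emph{Dependence on the number of components.} --
The ratio $(z-2)/\eta$ is independent of $N$ through three loops \cite{av}. By
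contrast, $\eta_c/\eta$ depends on $N$ already at that order. In particular, the
two-loop relation $\eta-\eta_c=\frac23(z-2+\eta)$ is not a scaling law.

\emph{Shortest paths.} --
Regard the Schwinger parameters of a static self-energy graph as the lengths of
its lines. Critical slowing down is then determined by the length of the
shortest path between the external vertices. Coherent motion is determined by
the signed length of the same path, in which a line counts negatively if it is
crossed against its charge arrow. The difference of the two gives
$\eta-\eta_c$.

\section{The Model}
\label{sec:model}

\subsection{The noisy Gross-Pitaevskii equation}

After a rescaling of the field $\psi\in\mathbb C^N$, the equation of motion is
\begin{equation}\label{eq:gpe}
\partial_t\psi=-D\left[\tau+i\tau'-(1+ir_K)\nabla^2
+\lambda(1+ir_U)|\psi|^2\right]\psi+\theta .
\end{equation}
The complex Gaussian white noise $\theta$ has strength $2D$ in each component.
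A uniform rotation $\psi\to e^{i\alpha t}\psi$ shifts $\tau'$ at will, so we set
$\tau'=r_K\tau$.

We use dimensional regularization and minimal subtraction at a scale $\mu$. The
renormalized counterpart of $\lambda S_d\mu^{-\epsilon}$ is denoted by $v$,
where $S_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$. The coupling of Ref.~\onlinecite{td} is
$u_R=3v$. As in that paper, the drive exponent is defined through
\begin{equation}\label{eq:def}
\omega_K\equiv\eta-\eta_c=\partial\beta_{r_K}/\partial r_K
\quad\text{at}\quad v=v^*,\ r_K=\Delta=0,
\end{equation}
where $\Delta=r_U-r_K$ is held fixed in the derivative.

\subsection{Relationship with equilibrium dynamics}

For $\Delta=0$, Eq.~\eqref{eq:gpe} reads
$w\,\partial_t\psi=-\delta H/\delta\psi^*+w\theta$, with
\begin{equation}
w=\frac1{D(1+ir_K)},\qquad
H=\int d^dx\left(|\nabla\psi|^2+\tau|\psi|^2+\tfrac\lambda2|\psi|^4\right).
\end{equation}
This is the model of Ref.~\onlinecite{dbz}, with stationary measure $e^{-H}$.
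Its response functional
\begin{equation}
\int dt\,d^dx\left[\tilde\psi^*\Bigl(w\,\partial_t\psi
+\frac{\delta H}{\delta\psi^*}\Bigr)+\text{c.c.}-(w+w^*)|\tilde\psi|^2\right]
\end{equation}
is invariant under the standard time reversal $\psi(t)\to\psi^*(-t)$,
$\tilde\psi(t)\to(\tilde\psi^*-\partial_t\psi^*)(-t)$. Among the terms allowed
by power counting, this invariance forces the coefficients of the force to be
real and ties the noise strength to $w+w^*$. The transformation is linear and
contains no parameters, so the counterterms respect it. Hence $\beta_\Delta$
vanishes at $\Delta=0$ to all orders.

Complex conjugation reverses both $r_K$ and $\Delta$ and leaves $v$ unchanged.
The stability matrix at $(v^*,0,0)$ is therefore triangular, with eigenvalues
$\partial_v\beta_v$, $\partial_\Delta\beta_\Delta$, and $\omega_K$. The first
two are positive and of order $\epsilon$ \cite{td,sezik}, whereas
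$\omega_K=O(\epsilon^2)$. Thus $\omega_K$ is the slowest eigenvalue of the full
driven model near four dimensions, and we may set $\Delta=0$ in computing it.

\subsection{Shortest-path representation}

Consider a static Feynman graph $G$ of $H$ at fixed loop momenta. Line $l$ has
the propagator $1/E_l$, with $E_l=\tau+k_l^2$. Assign to the lines independent
random variables $\alpha_l$ with densities $E_le^{-E_l\alpha_l}$. A path pays
$w\alpha_l$ to cross line $l$ if it leaves a vertex through a factor $\psi$, and
$w^*\alpha_l$ if it leaves through a factor $\psi^*$. We call the prefactor the
\emph{cost} of the crossing. For the moment $w$ and $w^*$ are independent
positive numbers. Let $\Lambda_G$ be the least total payment from the first
external point to the second. We claim that
\begin{equation}\label{eq:path}
\langle\psi_\bk(t)\,\psi_\bk^*(0)\rangle
=\sum_G\mathrm{val}(G)\,\Pr(\Lambda_G>t),\qquad t\ge0,
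\end{equation}
to all orders in $\lambda$. Here $\mathrm{val}(G)$ is the static Feynman
integral, and the probability is inserted under the loop integrals.

To prove this, replace $\psi_\bk(t)$ by an arbitrary monomial $O$ in the Fourier
modes, and call the correlator $c_O(t)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\partial_tc_O=\sum_{l\in O}\frac{E_l}{w_l}\,\bigl(c_{\mathcal D_lO}-c_O\bigr).
\end{equation}
Here $w_l=w$ for a factor $\psi$, and $w_l=w^*$ for a factor $\psi^*$. The
operator $E_l\mathcal D_l$ either contracts the factor $l$ with another factor
of $O$, or replaces it by $-\lambda|\psi|^2\psi$ (or the conjugate), and sums
over these choices. The noise strength $2D=1/w+1/w^*$ has been shared between
the two ends of each contraction.

The static graphs for $c_O(0)$ have a root vertex $O$ and a target $\psi_\bk^*$.
Since exponential variables have no memory,
\begin{equation}
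\partial_t\Pr(\Lambda_G>t)=\sum_{l\in O}\frac{E_l}{w_l}
\left[\Pr(\Lambda_{G/l}>t)-\Pr(\Lambda_G>t)\right],
\end{equation}
where $G/l$ is obtained by shrinking line $l$ into the root. If $l$ ends on the
target, then $\Lambda_{G/l}=0$. For all other graphs, $G\mapsto G/l$ is a
weight-preserving bijection onto the static graphs of $\mathcal D_lO$.

Both sides of Eq.~\eqref{eq:path} therefore solve the hierarchy \eqref{eq:ito}
with the same initial values. Each $\mathcal D_l$ either lowers the degree of
$O$ or raises the power of $\lambda$, so the solution is unique order by order.
This proves the claim. The solution is analytic for
$\mathrm{Re}\,w,\mathrm{Re}\,w^*>0$, which gives the continuation to physical
values.

By the fluctuation-dissipation theorem, the Laplace transform of the response
function is $\chi(\bk,s)=\sum_G\mathrm{val}(G)\langle e^{-s\Lambda_G}\rangle$.
Lengths add for subgraphs in series. The Dyson equation thus becomes
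\begin{equation}\label{eq:dyson}
\chi(\bk,s)^{-1}=\tau+k^2+ws
-\sum_{G\ \mathrm{1PI}}\mathrm{val}(G)\,\langle e^{-s\Lambda_G}\rangle .
\end{equation}

For real $w$, the resulting integrands are of the type produced by the diagram
reduction of Adzhemyan et al.\ \cite{aikv}. The idea that Langevin time measures
a geodesic distance on Feynman graphs comes from matrix models \cite{geodesic}.
What we need here is the directed version \eqref{eq:path}, which keeps track of
the cost of each line.

\section{Renormalization and Critical Exponents}
\label{sec:ren}

\subsection{Renormalization scheme and flow functions}

Set $\tau=0$ and $\mu=1$, and normalize loop integrals so that
$\int_k\phi(k)=\int_0^\infty dk\,k^{3-\epsilon}\phi(k)$. A self-energy graph
with $V$ vertices and combinatorial weight $W_G$ adds $(-v)^VW_GM_G$ to the
coefficient of $s$ in Eq.~\eqref{eq:dyson}, where
\begin{equation}
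M_G=\int\langle\Lambda_G\rangle\prod_lE_l^{-1}.
\end{equation}
This integral is logarithmically divergent. Let $R'$ subtract its
subdivergences. A proper connected subgraph that contains both external vertices
needs no subtraction, because $\Lambda_G$ vanishes when it shrinks. The
remaining vertex subgraphs take their static counterterms. Define
\begin{equation}
\gamma_G=V\times\bigl(\text{coefficient of }1/\epsilon\text{ in }R'M_G\bigr).
\end{equation}
The poles of a subtracted logarithmic integral do not depend on the infrared
regulator \cite{irr}. We may therefore choose a convenient cutoff for each
separately subtracted term. Minimal subtraction gives
\begin{equation}\label{eq:flow}
\mu\partial_\mu w=\eta(v)\,w-\sum_G(-v)^VW_G\gamma_G ,
\end{equation}
where $\gamma_G$ is averaged over the assignments of charge arrows.

Now put $w=1+\delta$ and $w^*=1-\delta$, with $\delta\simeq-ir_K$. Group
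equivalent line crossings into classes $X$. Let $\gamma_G^X$ be the derivative
of $\gamma_G$ with respect to the cost of class $X$, taken at unit costs. Since
$\gamma_G$ is homogeneous of degree one, $\gamma_G=\sum_X\gamma^X_G$ there.

The mean cost of class $X$ is $1+j_X\delta$, where $j_X$ is the mean charge
current in the direction of crossing. Separating the real and imaginary parts of
Eq.~\eqref{eq:flow} to first order in $\delta$, we find at $v=v^*$
\begin{equation}\label{eq:master}
z-2+\eta=\sum_G(-v)^VW_G\gamma_G,\qquad
\omega_K=\sum_G(-v)^VW_G\sum_X(1-j_X)\,\gamma_G^X .
\end{equation}
Table~\ref{tab:graphs} lists all graphs without tadpoles through four loops.
Their currents are derived in App.~\ref{app:group}.

\begin{table}[h]
\caption{Self-energy graphs with external vertices 1 and 2. A single line is
written $ij$ and a double line (bubble) $(ij)$. Currents refer to one line,
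directed from $i$ to $j$. We abbreviate $U=N^2+3N+5$ and $J=5N+11$.}
\label{tab:graphs}
\begin{ruledtabular}
\begin{tabular}{llll}
$G$ & classes of lines & $W_G/(N+1)$ & currents $j_X$\\ \hline
$\gA_2$ & $12$; $(12)$ & $1$ & $1/3$; $1/3$\\
$\gA_3$ & $12$; $(13),(32)$ & $N+4$ & $1-2/(N+4)$; $1/(N+4)$\\
$\gA_4$ & $12$; $(13),(34),(42)$ & $U$ & $1-2/U$; $1/U$\\
$\gB$ & $(12),13,42$; triple line $34$ & $3(N+1)$ & $1/3$; $1/9$\\
$\gC$ & $12$; $13,14,32,42$; $(34)$ & $J$ & $(3N+5)/J$; $(N+3)/J$; $0$\\
$\gD$ & $14,32$; $(13),(42)$; $34$ & $J$ & $(3N+5)/J$; $(N+3)/J$; $(1-N)/J$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Bubble chains and the three-loop result}

At unit cost, a bubble with total momentum $\bk$ is crossed at the rate
$p^2+(\bk-\bp)^2\equiv k^2/y$. Define a measure on $0<y<2$ by
\begin{equation}
\int_p\frac{\phi(y)}{p^2(\bk-\bp)^2}=k^{-\epsilon}\int d\nu(y)\,\phi(y).
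\end{equation}
In $d=4$, the average of $1/p^2$ over the directions of $\bp-\bk/2$ is
$1/\max(|\bp-\bk/2|^2,k^2/4)$. This gives the four-dimensional measure
\begin{equation}\label{eq:nu}
d\nu_0=\frac{\min(y,2-y)}{2y^2}\,dy .
\end{equation}
We also write $x=y/(1+y)$ and $dm=2x^2d\nu_0$, so that $\int dm=L$. In general
dimension, Schwinger parameters give
\begin{equation}\label{eq:P}
P(\sigma)\equiv\epsilon\int\frac{d\nu}{1+\sigma y}
=2\mathcal N\int_0^{1/2}dt\,[t(1+\sigma-t)]^{-\epsilon/2},\qquad
\mathcal N=\Gamma(2-\tfrac\epsilon2)\,\Gamma(1+\tfrac\epsilon2).
\end{equation}
The case $\sigma=1$ is familiar from the $1/N$ expansion of Model A \cite{hhm}.
Put $P_0=P(0)$ and $P_1=P(1)$, and define
\begin{equation}
f=\int x\,d\nu=\frac{P_0-P_1}{\epsilon},\quad
h=\int x(1-x)\,d\nu=-\frac{P'(1)}{\epsilon},\quad
g=f-h,\quad \Phi=\frac f{P_0P_1},\quad\Psi=\frac h{P_1^2}.
\end{equation}
For these five functions, and for square brackets, a subscript $i$ denotes the
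coefficient of $\epsilon^i$.

If a line of rate $\rho$ is in parallel with a network of length $\Lambda'$,
then
\begin{equation}\label{eq:par}
\langle\Lambda\rangle=\bigl(1-\langle e^{-\rho\Lambda'}\rangle\bigr)/\rho .
\end{equation}
In $\gA_V$, give the single line the cost $a$ and the bubbles the cost $b$.
Restrict the momentum of the single line to $k>1$. Each bubble has the
counterterm $-1/\epsilon$. With $t=k^{-\epsilon}$ and $P=P(b/a)$, we obtain
\begin{equation}
R'M_{\gA_V}=\frac a{\epsilon^V}\int_0^1dt
\left[(P_0t-1)^{V-1}-(Pt-1)^{V-1}\right]
=\frac{(-1)^Va}{V\epsilon^V}\left(\frac1P-\frac1{P_0}\right)+O(1).
\end{equation}
Consequently
\begin{equation}\label{eq:chain}
\gamma_{\gA_V}=(-1)^V\Phi_{V-2},\qquad\gamma^b_{\gA_V}=(-1)^V\Psi_{V-2}.
\end{equation}
The expansions in App.~\ref{app:bubble} yield $\Phi_0=\frac32L$, $\Psi_0=L$, and
\begin{align}
\Phi_1&=\tfrac{17}8L^2-\tfrac34L-\Li_2(-\tfrac13)-\tfrac{\pi^2}{24}=-0.142095,
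&\Phi_2&=-0.144441,\nonumber\\
\Psi_1&=3L^2-\tfrac32L-\tfrac12\Li_2(-\tfrac13)=-0.028724,
&\Psi_2&=-0.114362.\label{eq:PhiPsi}
\end{align}
Only chains occur through three loops. Equation~\eqref{eq:master} thus gives
\begin{equation}\label{eq:om}
\omega_K=(N+1)v^2\left[L+\Omega_1v+\Omega_2v^2+O(v^3)\right],\qquad
\Omega_1=2\Phi_1+(N+1)\Psi_1 .
\end{equation}
The leading term agrees with Refs.~\onlinecite{td,sezik}. To find $\Omega_2$ we
need the remaining three graphs.

\subsection{Four-loop analysis}

\emph{Graph $\gB$.} --
Give the three inner lines the cost $b$. With $\sigma=bs/k^2$, the inner
self-energy has the form
\begin{equation}
\Sigma(k,s)=-\frac{k^{2-2\epsilon}}{2\epsilon}
\left[\tfrac14+f_0\sigma+\epsilon S(\sigma)+O(\epsilon^2)\right],
\end{equation}
where the static sunset integral gives $S(0)=\frac9{16}$.

We determine $S'$ at $b=1$. In $d=4$, write the three Schwinger parameters as
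$t$, $t/y_1$, $t/y_2$, with $0<y_i<1$ and $y=y_1+y_2$. The shortest length $t$
then has the density $\frac3{4t^2}\int dm\,e^{-(1-x)k^2t}$, which fixes $S''$.
The integration constant follows from
\begin{equation}
-\partial_s\Sigma(0,s)=3\int_p\int\frac{p^{-\epsilon}\,d\nu}{(p^2/x+s)^2}
=\tfrac32\Gamma(2-\epsilon)\Gamma(\epsilon)\,s^{-\epsilon}
\int x^{2-\epsilon}d\nu .
\end{equation}
The result is
\begin{equation}
S'(\sigma)=3(g_1-g_0)-\tfrac32\int dm'\,\ln[x'(\sigma+1-x')].
\end{equation}
Let $\hat\Sigma(\sigma)=\Sigma/k^2+(\frac14+f_0\sigma)/2\epsilon$ be the
subtracted self-energy. Applying Eq.~\eqref{eq:par} to the outer bubble gives
\begin{equation}
R'M_\gB=\int_1^\infty\frac{dk}{k^{1+2\epsilon}}\int d\nu\;
y\left[\hat\Sigma(0)-x^2\hat\Sigma(b/y)\right].
\end{equation}
At $\sigma=1/y$, the logarithm in $S'$ equals $\ln(1-xx')+\ln(x'/x)$. The second
term integrates to zero by symmetry. Extracting the simple pole, we obtain
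\begin{align}
\gamma_\gB^b&=-\tfrac38L^2-\tfrac38\iint dm\,dm'\ln(1-xx')=-0.02483,
\label{eq:Bb}\\
\gamma_\gB&=\gamma^b_\gB-\tfrac9{16}L+\tfrac18(f_1+g_1)
+\tfrac38\iint dm\,dm'\left[1-\frac y{1+y'}\ln\frac{1+y+y'}y\right]=-0.14670.
\label{eq:B}
\end{align}

\emph{Mean distance in $\gC$ and $\gD$.} --
Let $\rho_{ij}$ be the total crossing rate from $i$ to $j$. Let $R_1$, $R_{13}$,
and $R_{14}$ be the total rates out of the sets $\{1\}$, $\{1,3\}$, and
$\{1,4\}$, and let $R_2$ be the total rate into vertex 2. Summing over the order
in which the vertices are reached gives
\begin{equation}
\langle\Lambda\rangle=\frac1{R_1}+\left\{\frac{\rho_{13}}{R_1R_{13}}
\Bigl(1+\frac{\rho_{14}+\rho_{34}}{R_2}\Bigr)+(3\leftrightarrow4)\right\}.
\end{equation}
Because $R_2+\rho_{14}+\rho_{34}=R_{13}+\rho_{42}$, this equals
\begin{equation}\label{eq:five}
\langle\Lambda\rangle=\frac1{R_1}+\frac1{R_2}-\frac{\rho_{12}}{R_1R_2}
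+\frac{\rho_{13}\rho_{42}}{R_1R_{13}R_2}
+\frac{\rho_{14}\rho_{32}}{R_1R_{14}R_2}.
\end{equation}
Only the first two terms have two-loop subdivergences. Each of them contains the
static two-loop vertex. When a single momentum $k$ flows through that vertex,
its subtracted value is
\begin{equation}\label{eq:V}
\mathcal V(k)=\frac{P_0\,[1+\epsilon+\frac32\epsilon^2+O(\epsilon^3)]}
{2\epsilon^2}\,k^{-2\epsilon}-\frac{P_0}{\epsilon^2}\,k^{-\epsilon}
+\frac1{2\epsilon^2}-\frac1{4\epsilon}.
\end{equation}

\emph{Graph $\gD$.} --
Give the lines 14 and 32 the momenta $\bp$ and $\bq$ and the cost $a$. The
bubbles have the cost $b$. Line 34 has the cost $c_+$ in the direction $3\to4$,
and $c_-$ in the opposite direction. Here $\rho_{12}=0$, and there are three
contributions.

(D1) The first two terms of Eq.~\eqref{eq:five} give
$2f\int_1^\infty dk\,k^{-1-2\epsilon}\,\mathcal V(k)$. Hence
\begin{equation}\label{eq:D1}
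\gamma=\tfrac13f_2-\tfrac56f_1+\tfrac76f_0,\qquad
\gamma^b=\tfrac13h_2-\tfrac56h_1+\tfrac76h_0 .
\end{equation}

(D2) With $P=P(b/a)$, the subtracted fourth term is
\begin{equation}
\frac1{\epsilon^2}\int_{p,q}
\frac{(Pp^{-\epsilon}-1)(Pq^{-\epsilon}-1)}{p^2q^2(\bp+\bq)^2R_{13}} .
\end{equation}
Put $k=\sqrt{pq}>1$ and $\phi=\ln(q/p)$. Write the measure without the numerator
as $k^{-1-2\epsilon}dk\,d\varsigma(\phi)$. It is even in $\phi$, and
$\int e^{-\epsilon\phi}d\varsigma=f$ at unit costs. The $k$ integration gives
\begin{equation}
\frac1{4\epsilon^3}\int d\varsigma
\left[P^2-\tfrac83P\cosh\tfrac{\epsilon\phi}2+2\right].
\end{equation}
The $c_+$ derivative of $\int e^{-\epsilon\phi}d\varsigma$ is $h/2$. Set
$\mathcal P=P_1^2-\frac83P_1+2$. Let $\Theta=\int\phi^2d\varsigma$ in $d=4$, and
let $\Theta'=\partial\Theta/\partial c_+$. Then
\begin{equation}\label{eq:D2}
\gamma=[f\mathcal P]_2-\tfrac12\Theta,\qquad
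\gamma^b=[fh(\tfrac83-2P_1)]_1,\qquad
\gamma^{c_+}=\tfrac12[h\mathcal P]_2-\tfrac12\Theta' .
\end{equation}

(D3) The last term has no subdivergence, so we set $d=4$. In terms of inverse
Schwinger parameters, a sunset graph with the costs $y,y',1$ has
$\gamma=\frac12F(y,y')$, where
\begin{equation}
F(y,y')=\int_0^y\!\!\int_0^{y'}\!\!\int_0^1
\frac{d^3\sigma}{(\sigma_1+\sigma_2+\sigma_3)^2}
=\ell(y)+\ell(y')-\ell(y+y')
\end{equation}
and $\ell(y)=(1+y)\ln(1+y)-y\ln y$. The last term therefore contributes
\begin{equation}\label{eq:D3}
\gamma=\frac{c_-}2\iint d\nu_0\,d\nu_0'\;\hat x\hat x'\,
F\Bigl(\frac{by}{c_-},\frac{by'}{c_-}\Bigr),\qquad\hat x=\frac{by}{a+by}.
\end{equation}

\emph{Graph $\gC$.} --
Give line 12 the momentum $\bk$ and the cost $a$. The four side lines have the
cost $b$, and the bubble has the cost $c$. The side momenta are $\bp$ and
$\bk-\bp$ at vertex 1, and $\bq$ and $\bk-\bq$ at vertex 2. These pairs define
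$y$ and $y'$. We then have $1/R_1=a\hat x/k^2$ and
$\rho_{12}/R_1R_2=a\hat x\hat x'/k^2$.

In the first three terms of Eq.~\eqref{eq:five} the bubble is static and equals
$P_0|\bp-\bq|^{-\epsilon}/\epsilon$. We first replace $|\bp-\bq|$ by $q$, $p$,
and $k$ in these three terms, respectively, and afterwards add the differences.

(C1) After the replacement, the first two terms reproduce Eq.~\eqref{eq:D1}.

(C2) The subtracted third term becomes
$-f^2\epsilon^{-2}(\frac14P_0-\frac13)$. Hence
\begin{equation}\label{eq:C2}
\gamma=[f^2(\tfrac43-P_0)]_1,\qquad\gamma^b=[2fh(\tfrac43-P_0)]_1 .
\end{equation}

(C3) The differences have no subdivergences. In $d=4$ they contribute
\begin{equation}\label{eq:C3}
T=a\int_{p,q}\frac{\hat x\hat x'\ln(|\bp-\bq|/k)-2\hat x\ln(|\bp-\bq|/q)}
{p^2(\bk-\bp)^2\,q^2(\bk-\bq)^2}.
\end{equation}

(C4) The last two terms are equal and have no subdivergence. Take the first of
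them, and let $\bk_0,\bk_1,\bk_2$ be the momenta on the lines 12, 14, and 32.
At unit costs, exponentiating $R_1$, $R_2$, and $R_{13}$ produces the quadratic
form
\begin{equation}
Q=\sum_{i=1,2}t_i\left[k_0^2+k_i^2+(\bk_0+\bk_i)^2\right]
+t_3(k_0^2+k_1^2+k_2^2)+r(\bk_0+\bk_1+\bk_2)^2,\qquad r=\frac{t_3}y .
\end{equation}
On the simplex $t_1+t_2+t_3=1$, the cofactors that we need are
\begin{gather}
C_{00}=1-(t_1-t_2)^2+2r,\quad C_{11}=1-t_1^2+2t_2+2r,\quad
C_{22}=1-t_2^2+2t_1+2r,\nonumber\\
C_{12}=t_1t_2-r,\qquad C_{02}=-r-t_2(1+t_1-t_2).
\end{gather}
The remaining propagators are $1/k_0^2k_1^2k_2^2$. The derivative $\partial_a$
multiplies the integrand by $k_0^2(R_1^{-1}+R_2^{-1}+R_{13}^{-1})$. The sum
$\partial_a+\partial_b$ multiplies it by $(k_0^2+k_1^2+k_2^2)/R_{13}$. In either
case one propagator cancels, and the other two can be integrated in closed form:
\begin{equation}
\mathcal F_{ij}[Q]=\iint_0^\infty
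\frac{d\beta\,d\beta'}{\det(Q+\beta k_i^2+\beta'k_j^2)^2}
=-\frac1{C_{ij}^2}\ln\Bigl(1-\frac{C_{ij}^2}{C_{ii}C_{jj}}\Bigr).
\end{equation}
The Gaussian integrals supply a factor $\frac18$, the two equal terms a factor
2, and the conversion from a time scale to a momentum scale another factor 2.
The derivative $\partial_c$ acts as $y\partial_y$, which we integrate by parts.
The three contributions are then
\begin{align}
Y^a&=\tfrac12\int dt_1dt_2\int d\nu_0\;\mathcal F_{12},\nonumber\\
Y^a+Y^b&=\tfrac12\int dt_1dt_2\;t_3\int d\nu_0\,
(\mathcal F_{12}+2\mathcal F_{02}),\label{eq:C4}\\
Y^c&=\tfrac12\int dt_1dt_2\int_1^2\frac{dy}{y^2}\int_0^\infty d\beta\;
\mathcal F_{12}[Q+\beta k_0^2].\nonumber
\end{align}

Table~\ref{tab:CD} collects the values, which are obtained in the Appendix.
Where $\gamma^a$ was not given above, it follows from homogeneity.

\begin{table}[h]
\caption{Cost derivatives of the graphs $\gC$ and $\gD$.}
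\label{tab:CD}
\begin{ruledtabular}
\begin{tabular}{lrrr|lrrrr}
 &$\gamma^a_\gC$&$\gamma^b_\gC$&$\gamma^c_\gC$&
 &$\gamma^a_\gD$&$\gamma^b_\gD$&$\gamma^{c_+}_\gD$&$\gamma^{c_-}_\gD$\\ \hline
C1&$0.11243$&$0.36385$&0&D1&$0.11243$&$0.36385$&0&0\\
C2&$0.03786$&$-0.10127$&0&D2&$-0.11136$&$0.00587$&$-0.07328$&0\\
C3&$-0.10443$&$-0.24729$&0&D3&$-0.05299$&$0.08543$&0&$0.01142$\\
C4&$0.06606$&$-0.01816$&$0.06932$&&&&&\\ \hline
sum&$0.11192$&$-0.00288$&$0.06932$&sum&$-0.05192$&$0.45514$&$-0.07328$&$0.01142$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Critical exponents to order $\epsilon^4$}

Inserting the weights and currents into Eq.~\eqref{eq:master} gives
\begin{align}
\Omega_2={}&2\Phi_2+(N+1)(N+2)\Psi_2
+(N+1)\bigl(2\gamma_\gB+\tfrac23\gamma^b_\gB\bigr)
+(2N+6)\bigl(\gamma^a_\gC+\gamma^a_\gD\bigr)\nonumber\\
&+(4N+8)\bigl(\gamma^b_\gC+\gamma^b_\gD\bigr)+(5N+11)\gamma^c_\gC
+(6N+10)\gamma^{c_+}_\gD+(4N+12)\gamma^{c_-}_\gD\label{eq:Om2}\\
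\approx{}&-0.11436\,N^2+1.2286\,N+3.3173 .\nonumber
\end{align}
The only further input is static. For the $O(2N)$ model, Eqs.~(46), (48), and
(49) of the arXiv version of Ref.~\onlinecite{aikv} give
\begin{align}
\eta(v)&=\tfrac{N+1}4v^2\left[1-\tfrac{N+4}4v
+\tfrac5{16}(25+9N-N^2)v^2+O(v^3)\right],\\
v^*&=\frac\epsilon{N+4}+\frac{3(3N+7)}{2(N+4)^3}\,\epsilon^2+O(\epsilon^3).
\end{align}
Thus $\omega_K/\eta=4L+e_1v+e_2v^2+O(v^3)$, with
\begin{equation}\label{eq:e12}
e_1=4\Omega_1+(N+4)L,\qquad
e_2=4\Omega_2+\tfrac{N+4}4e_1-\tfrac54(25+9N-N^2)L .
\end{equation}
Setting $v=v^*$ establishes Eqs.~\eqref{eq:main}--\eqref{eq:N1}. For $N=1$, the
static series is
$\eta=0.02\,\epsilon^2+0.019\,\epsilon^3-0.0078936\,\epsilon^4+O(\epsilon^5)$.
This yields Eq.~\eqref{eq:N1b} and
\begin{equation}
\eta-\eta_c=0.0230146\,\epsilon^2+0.0221513\,\epsilon^3-0.00388\,\epsilon^4
+O(\epsilon^5).
\end{equation}

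\subsection{Checks}

The first formula in Eq.~\eqref{eq:master} must reproduce Model A.
Reference~\onlinecite{aikv} expresses the three- and four-loop terms of
$z-2+\eta$ through four constants $b_i$, computed by sector decomposition. None
of them enters our calculation. The comparison is
\begin{center}
\begin{tabular}{lrr}
 &this work&\quad Ref.~\onlinecite{aikv}\\ \hline
$b_1=\Phi_1/L$&$-0.493930$&$\quad-0.4939306(5)$\\
$b_2=\Phi_2/2L$&$-0.251043$&$-0.251043(19)$\\
$b_3=\gamma_\gB/3L$&$-0.16998$&$-0.169990(9)$\\
$b_4=(\gamma_\gC+\gamma_\gD)/L\quad$&$1.8066$&$1.806593(30)$
\end{tabular}
\end{center}
This tests the subtractions and the sum of the entries in Table~\ref{tab:CD}. It
does not test how that sum is divided among the columns.

The currents can be tested through the higher poles. Consider the imaginary-part
counterterm minus one third of the real-part counterterm, and let
$\vartheta=\Phi_1-\frac32\Psi_1=f_1-\frac32h_1-f_0^2$. The corresponding
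three-loop pole is $\frac29(N+1)^2\vartheta v^3/\epsilon$. The RG then requires
the four-loop double pole $\frac16(N+1)^2(N+4)\vartheta v^4/\epsilon^2$, apart
from the friction and field insertions supplied by $\gB$. Indeed, graph $\gA_4$
contributes $N+2$ to the factor $N+4$, and the terms C1, C2, D1, and D2 together
contribute 2.

\section{Conclusion and Outlook}
\label{sec:concl}

We have extended the $\epsilon$ expansion of the drive exponent of
Ref.~\onlinecite{td} by two orders, for every number of components. The
shortest-path representation reduces the whole calculation to six static graphs.

At $\epsilon=1$, the successive truncations of Eq.~\eqref{eq:N1} are $-0.15$,
$-0.17$, and $-0.41$. With the three-dimensional value $\eta\approx0.038$
\cite{hasenbusch}, they give $\eta_c\approx-0.006$, $-0.006$, and $-0.016$, so
that $\eta-\eta_c$ ranges from $0.044$ to $0.054$. These are truncations of a
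series that is expected to be asymptotic, and they do not constitute an error
bar. They do indicate that higher loops will not close the gap to the functional
RG value $\eta_c\approx-0.223$ quoted in Ref.~\onlinecite{td}.

A reliable resummation will probably need the fifth order.
Equation~\eqref{eq:master} holds to all orders, so that term requires only the
cost derivatives of the five-loop Model A graphs \cite{five}.

\appendix

\section{Integrals and technical details}

\subsection{Weights and currents}
\label{app:group}

Resolve each vertex into index pairings. The external index runs along an open
strand from 1 to 2. Each closed strand occurs with both orientations, so it has
the weight $n=2N$ and carries no mean current. The $W_G$ are therefore the usual
static $O(n)$ weights, and the currents form a conserved unit flow from 1 to 2.

Symmetry among the lines of a sunset gives the currents of $\gA_2$ and $\gB$. In
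$\gA_3$ and $\gA_4$, the bubbles carry net charge only in the particle-particle
ladder. That ladder has the weight $N+1$, so each bubble line has the current
$(N+1)/W_G$.

Joining the external legs of either $\gC$ or $\gD$ produces the same vacuum
graph. It consists of two bubbles connected by four single lines. Let $\pi_1$,
$\pi_2$, $\pi_3$ be the three pairings of those lines. The two bubble tensors are
\begin{equation}
(n+4)\pi_1+2\pi_2+2\pi_3\qquad\text{and}\qquad2\pi_1+(n+4)\pi_2+2\pi_3 .
\end{equation}
Per external index, equal pairings contribute $n(4n+20)$ and unequal pairings
contribute $n^2+12n+44$. The sum is $(n+2)(5n+22)$, which gives $W_G$ after
multiplication by the symmetry factor $\frac14$.

Now follow a strand that enters through one single line, and consider the other
single line at the same vertex. The strand leaves through it for the pairings
$(\pi_1,\pi_1)$, which have the weight $2n(n+4)$. It does so for unequal
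pairings as well, except for $\{\pi_2,\pi_3\}$. These have the weight $2n+12$
and reverse its direction. The current is thus
\begin{equation}
j=\frac{2n(n+4)+n^2+12n+44-2(2n+12)}{(n+2)(5n+22)}=\frac{3N+5}{5N+11}.
\end{equation}
By conservation, the current between a single line and a bubble line is
$(1-j)/2$, and that between the two lines of a bubble is again $j$. Cutting a
single line gives $\gD$, whose line 34 then carries $1-2j$. Cutting a bubble
line gives $\gC$, whose remaining bubble carries no current by symmetry.

\subsection{Bubble and sunset integrals}
\label{app:bubble}

Define
\begin{equation}
\kappa=\int_0^{1/2}\frac{[t(2-t)]^{-\epsilon/2}}{2-t}\,dt
=L-\frac\epsilon2\Li_2(-\tfrac13)+\frac{\epsilon^2}8K+O(\epsilon^3),
\end{equation}
where
$K=2\Li_3(\frac14)+\frac13L^3+\int_0^{1/4}\ln^2(1-t)\,dt/t=0.562414$.
Differentiation and partial integration of Eq.~\eqref{eq:P} give
\begin{equation}
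h=\mathcal N\kappa,\qquad
P_1=\mathcal N\,\frac{(4/3)^{\epsilon/2}-2\epsilon\kappa}{1-\epsilon},\qquad
P_0=\mathcal N\,\frac{\Gamma(1-\frac\epsilon2)^2}{\Gamma(2-\epsilon)}
=1+\frac\epsilon2+\frac{\epsilon^2}2+O(\epsilon^3).
\end{equation}
Expanding these expressions yields Eq.~\eqref{eq:PhiPsi} and
\begin{align}
f&=0.431523+0.103216\,\epsilon+0.176539\,\epsilon^2+O(\epsilon^3),\nonumber\\
h&=0.287682+0.010676\,\epsilon+0.111348\,\epsilon^2+O(\epsilon^3).
\end{align}

For D2, put $\varrho=1/(2\cosh\phi)$. The four-dimensional angular averages are
\begin{equation}
\frac{d\varsigma}{d\phi}=\frac1{1+e^{2|\phi|}}-1+\sqrt{1-\varrho^2},\qquad
\frac{\partial}{\partial c_+}\frac{d\varsigma}{d\phi}
=\frac12\Bigl(\frac1{\sqrt{1-\varrho^2}}-1\Bigr).
\end{equation}
Expand in $\varrho^2$ and write $s_i=\sum_{l\ge i}l^{-2}$. Then
\begin{equation}
\Theta=\frac38\zeta(3)-\frac12\sum_{i\ge1}\frac{s_i}{i(2i-1)4^i}=0.241567,
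\qquad\Theta'=\frac14\sum_{i\ge1}\frac{s_i}{i\,4^i}=0.108444 .
\end{equation}

The moments $m_i=\int x^idm$ satisfy $m_0=L$ and
\begin{equation}
m_i-m_{i+1}=\frac{3(2/3)^{i+2}-4(1/2)^{i+2}}{(i+1)(i+2)} .
\end{equation}
The double integral in Eq.~\eqref{eq:Bb} is $-\sum_{i\ge1}m_i^2/i=-0.016544$.
The one in Eq.~\eqref{eq:B} is $0.04129$, as follows from
$(1+y+y')/y=(1-xx')/[x(1-x')]$ and the same moments.

For D3, we have $\gamma^{c_-}=\frac18\sum_{i\ge0}m_i^2/(i+1)=0.011422$, and
\begin{align}
\gamma&=\tfrac12\iint d\nu_0\,d\nu_0'\,xx'F=0.04386,\nonumber\\
\gamma^a&=-\iint d\nu_0\,d\nu_0'\,x(1-x)x'F=-0.05299,\\
\gamma^b&=\int_1^2\frac{dy}{y^2}\int d\nu_0'\,xx'F=0.08543 .\nonumber
\end{align}
We used four-point Gauss rules on $(0,1)$ and $(1,2)$, corrected for the
logarithms at the origin. The four values satisfy
$\gamma=\gamma^a+\gamma^b+\gamma^{c_-}$, as homogeneity requires.

\subsection{Finite integrals of graph $\gC$}

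For C3, let $\xi=|2\bp-\bk|^2/k^2$, so that $y=2/(1+\xi)$, and define $\xi'$
from $\bq$ in the same way. At fixed $\xi$, the normalized angular weight is
$\sum_{l\ \mathrm{even}}\min(\xi,1/\xi)^{l/2}U_l$. Here $U_l$ is the Chebyshev
polynomial of the second kind in the cosine of the angle between $2\bp-\bk$ and
$\bk$. By orthogonality, the angular average of
$\ln(|\bp-\bq|^2/|\bq-\bk/2|^2)$ is
\begin{equation}
\mathcal K=\ln\frac{\xi_>}{\xi'}+\frac{\xi_<}{2\xi_>}
+\sum_{l=2,4,\dots}\frac1{l+1}
\left[\frac{\min(\xi_<,1)}{\max(\xi_>,1)}\right]^l
\left[\frac{\xi_<}{(l+2)\xi_>}-\frac1l\right],
\end{equation}
where $\xi_<$ and $\xi_>$ are the smaller and the larger of $\xi$ and $\xi'$.
The same expansion gives
\begin{equation}
T_0\equiv\int_q\frac{\ln(q^2/|\bq-\bk/2|^2)}{q^2(\bk-\bq)^2}=\ln2-\ln^22 .
\end{equation}
Since $\mathcal K+\ln\xi'$ is symmetric, Eq.~\eqref{eq:C3} becomes
\begin{align}
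T&=\int d\nu_0\,x\Bigl\{T_0+\int d\nu_0'\Bigl[\frac{x'}2\ln\frac{\xi'}4
-\Bigl(1-\frac{x'}2\Bigr)\mathcal K\Bigr]\Bigr\}\nonumber\\
&=0.071915-0.426939+0.003307,\\
\partial_bT&=\int d\nu_0\,x(1-x)\Bigl\{T_0+\int d\nu_0'
\Bigl[x'\ln\frac{\xi'}4-(1-x')\mathcal K\Bigr]\Bigr\}\nonumber\\
&=0.034698-0.283365+0.001375 .
\end{align}
In each case the three numbers come from the terms without $\mathcal K$, from
the first two terms of $\mathcal K$, and from the sum over $l$. They reduce to
polylogarithms, moment series, and single integrals. For the latter we used
four-point or three-point Gauss rules.

For C4, symmetrize in $t_1\leftrightarrow t_2$ and put $|t_1-t_2|=1-\sigma$ and
$t_3=\sigma u$. The measure becomes $\sigma\,d\sigma\,du$ on the unit square.
Split $\mathcal F_{ij}$ into $1/C_{ii}C_{jj}$ and a small remainder. The $y$
integral of the first part is elementary. For $Y^a$, the quantity
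$8\int\sigma\,d\sigma\int d\nu_0/C_{11}C_{22}$ takes the values
\begin{equation}
2.18307,\qquad1.03379,\qquad0.64278,\qquad0.49974
\end{equation}
at the four Gauss nodes in $u$, when four nodes are also used in $\sigma$. Their
weighted sum is $1.01330$. The endpoint logarithms in $u$ and $\sigma$ add
$0.02847$ and $0.00026$. Division by 16 gives $0.06513$. Treating the second
integral in the same way and adding the remainders, we find
\begin{equation}
Y^a=0.06513+0.00093,\qquad Y^a+Y^b=0.04458+0.00332 .
\end{equation}
The integrand of $Y^c$ is smooth in these variables, and a $3\times3$ rule gives
$Y^c=0.06932$. We estimate the error of each entry in Table~\ref{tab:CD} to be
below $5\times10^{-5}$, which is consistent with the agreement found for $b_4$.

\end{document}
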